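\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\def\subjclass#1{{\renewcommand{\thefootnote}{}%
\footnote{\emph{Mathematics Subject Classification (2020):} #1}}}
\def\keywords#1{{\renewcommand{\thefootnote}{}%
\footnote{\emph{Keywords:} #1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{An index-free proof of the Gowers--Maurey theorem on hereditarily indecomposable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subjclass{46B03, 46B20}
\keywords{Hereditarily indecomposable Banach spaces, Riesz's lemma, polynomials of an operator}

\begin{abstract}
Gowers and Maurey proved that every isomorphic embedding of a hereditarily indecomposable Banach space into itself is onto. We give a short, self-contained proof which needs neither Fredholm theory nor spectral theory, and which is the same for real and complex scalars. The stability of the Fredholm index, on which earlier proofs rest, is replaced by Riesz's lemma and one division of polynomials. De Rancourt's quantitative form of the theorem follows with the same constant.
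\end{abstract}

\section{Introduction}

Throughout, $X$ is an infinite-dimensional Banach space, real or complex. \textit{Subspaces} are closed and infinite-dimensional, and \textit{operators} are linear and bounded. We write $\cL(X)$ for the algebra of operators on $X$, and $T-\lambda$ for $T-\lambda\Id_X$. An operator $T$ is \textit{bounded below} on a subspace $E$ if, for some $c>0$, we have $\|Tx\|\geqslant c\|x\|$ for all $x\in E$. When this holds on the whole space, $T$ is an \textit{into isomorphism}.

\smallskip

The space $X$ is \textit{hereditarily indecomposable} (HI) if it contains no topological direct sum of two subspaces. Such spaces were discovered by W. T. Gowers and B. Maurey \cite{GM}, who also obtained the following theorem. It is one of the ingredients in the solution of Banach's homogeneous space problem \cite{Gowers}.

\begin{thm}[Gowers--Maurey]\label{thm:main}
If $X$ is HI, then no proper subspace of $X$ is isomorphic to $X$.
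\end{thm}

The proof in \cite{GM} first describes all operators on $X$ by means of spectral theory, after a complexification if $X$ is real, and then computes their Fredholm index. V. Ferenczi \cite{Ferenczi} approached the description of these operators through Banach algebras. The simplest proof of Theorem~\ref{thm:main} known to us is due to N. de Rancourt \cite{dR}. Call an operator \textit{infinitely singular} if it is bounded below on no finite-codimensional subspace, and call $\lambda$ an \textit{infinitely singular value} of $T$ if $T-\lambda$ is infinitely singular. Gowers and Maurey had observed that an operator on an HI space cannot have two such values. De Rancourt combines this observation with the following fact, a case of \cite[Lemma 3.2]{dR}, in which $X$ is arbitrary.

\begin{prop}\label{prop:two}
Every non-surjective into isomorphism $T\in\cL(X)$ has real infinitely singular values $\mu<0<\lambda$.
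\end{prop}

His deduction is brief because it quotes three results of Fredholm theory, for which see \cite{Maurey}:
\begin{itemize}
\setlength\itemsep{0pt}
\item an operator that is not infinitely singular is semi-Fredholm;
\item the index, finite or infinite, is locally constant on the set of semi-Fredholm operators;
\item an infinitely singular operator has arbitrarily small norm on suitable subspaces.
\end{itemize}
The difficulty of the theorem is concentrated in the second one.

\smallskip

The purpose of this note is to remove Fredholm theory from the proof. We keep de Rancourt's reduction to Proposition~\ref{prop:two}, but the first two results above are no longer needed in any form, and the third is checked in a few lines. We obtain $\mu$ and $\lambda$ as the minimum and the maximum of a compact subset of $\R$ defined by an inequality on polynomials. No kernel or cokernel has to be counted, and neither the open mapping theorem nor the Neumann series is used. The only theorems we rely on are those of Hahn--Banach and Bolzano--Weierstrass.

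\smallskip

The tools themselves are classical. Lemma~\ref{lem:zero} adapts F. Riesz's argument \cite{Riesz} that an injective compact perturbation of the identity is onto. Lemma~\ref{lem:interior} is modelled on the standard fact that boundary points of a spectrum in a Banach algebra give topological divisors of zero. A related result of P. G. Casazza and N. J. Kalton \cite{CK} says that a non-surjective isometry has both $1$ and $-1$ as approximate eigenvalues. Ordinary approximate eigenvalues are not enough here, since we need approximate eigenvectors in every finite-codimensional subspace. Our contribution is to run the boundary argument on the polynomials in $T$, equipped with a seminorm that ignores finitely many dimensions. This yields infinitely singular values directly.

\smallskip

Section~\ref{sec:prelim} contains two known lemmas, with their proofs. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and its quantitative form is recovered in Section~\ref{sec:quant}.

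\section{Restrictions of operators}\label{sec:prelim}

For $A\in\cL(X)$, let
\[
N(A)=\inf\left\{\|A_{\restriction E}\| : E \text{ is a finite-codimensional subspace of } X\right\}.
\]
This quantity was studied by A. Lebow and M. Schechter \cite{LS}. Clearly $N(A)\leqslant\|A\|$, and $N(aA)=|a|N(A)$ for every scalar $a$.

\begin{lem}\label{lem:N}
Let $A,B\in\cL(X)$. Then $N(A+B)\leqslant N(A)+N(B)$ and $N(AB)\leqslant N(A)N(B)$. If $c>0$ and $\|Ax\|\geqslant c\|x\|$ on some finite-codimensional subspace, then $N(AB)\geqslant cN(B)$.
\end{lem}

\begin{proof}
If $E$ and $F$ are finite-codimensional subspaces, then so is $G=E\cap F\cap B^{-1}(E)$, and
\[
\|(A+B)_{\restriction G}\|\leqslant\|A_{\restriction E}\|+\|B_{\restriction F}\|,
\qquad
\|(AB)_{\restriction G}\|\leqslant\|A_{\restriction E}\|\cdot\|B_{\restriction F}\|.
\]
Taking infima over $E$ and $F$ gives the first two inequalities. If $\|Ax\|\geqslant c\|x\|$ on $E$, then $c\|B_{\restriction G}\|\leqslant\|(AB)_{\restriction F}\|$, and the infimum over $F$ gives the last one.
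\end{proof}

The second lemma goes back to T. Kato \cite{Kato}; see also \cite[Proposition 2.c.4]{LT}.

\begin{lem}\label{lem:small}
If $A\in\cL(X)$ is infinitely singular and $\varepsilon>0$, then $\|A_{\restriction Y}\|\leqslant\varepsilon$ for some subspace $Y$.
\end{lem}

\begin{proof}
For $n\geqslant1$, choose inductively a unit vector $y_n\in\bigcap_{k<n}\ker f_k$ with $\|Ay_n\|\leqslant4^{-n}\varepsilon$, and a norm-one functional $f_n$ with $f_n(y_n)=1$. For a finite sum $y=\sum a_ky_k$, we have $f_n(y)=a_n+\sum_{k<n}a_kf_n(y_k)$. Hence $|a_n|\leqslant\|y\|+\sum_{k<n}|a_k|$, and $|a_n|\leqslant2^{n-1}\|y\|$ by induction. So the $y_n$ are linearly independent, and $\|Ay\|\leqslant\sum_n2^{n-1}4^{-n}\varepsilon\|y\|\leqslant\varepsilon\|y\|$. Let $Y$ be their closed span.
\end{proof}

\section{Polynomials and proper subspaces}\label{sec:main}

Fix a non-surjective into isomorphism $T\in\cL(X)$. All polynomials below have real coefficients, whatever the scalar field of $X$. Define
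\[
K=\left\{s\in\R : |p(s)|\leqslant4N(p(T))\text{ for every polynomial }p\right\}.
\]
This set is an intersection of closed sets, and the polynomial $p(t)=t$ shows that it is bounded. So $K$ is compact.

\begin{lem}\label{lem:zero}
The set $K$ contains $0$.
\end{lem}

\begin{proof}
Since $T$ is an into isomorphism and $T(X)\neq X$, the spaces $X_n=T^n(X)$ are closed and strictly decreasing. Lifting a unit vector of $X_n/X_{n+1}$, choose $x_n\in X_n$ with $\dist(x_n,X_{n+1})=1$ and $\|x_n\|\leqslant2$. Let $p$ be a polynomial and $A=p(T)$. For $n<m$, the vector $A(x_n-x_m)$ lies in $p(0)x_n+X_{n+1}$, so its norm is at least $|p(0)|$.

Let $E$ be a finite-codimensional subspace and $\varepsilon>0$. The image of $(x_n)$ in $X/E$ has a convergent subsequence, so there are $n<m$ and $e\in E$ with $\|x_n-x_m-e\|\leqslant\varepsilon$. Then $\|e\|\leqslant4+\varepsilon$, and
\[
|p(0)|\leqslant\|A(x_n-x_m)\|\leqslant(4+\varepsilon)\|A_{\restriction E}\|+\varepsilon\|A\|.
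\]
As $\varepsilon$ and $E$ are arbitrary, $|p(0)|\leqslant4N(A)$.
\end{proof}

\begin{lem}\label{lem:interior}
If $\lambda\in K$ is not an infinitely singular value of $T$, then $\lambda$ is an interior point of $K$.
\end{lem}

\begin{proof}
Take $c>0$ such that $\|(T-\lambda)x\|\geqslant c\|x\|$ on some finite-codimensional subspace. Let $s\in\R\setminus K$ and $\delta=|s-\lambda|$. It suffices to show that $\delta\geqslant c/7$.

As $s\notin K$, there is a polynomial $p$ with $p(s)=1$ and $N(p(T))<1/4$. By Lemma~\ref{lem:N} we have $N(p(T)^2)\leqslant1/16$, so $p(\lambda)^2\leqslant1/4$ because $\lambda\in K$. Since $1-p^2$ vanishes at $s$, there is a polynomial $q$ such that
\[
1-p(t)^2=(t-s)q(t).
\]
Put $M=N(q(T))$. Evaluating this identity at $\lambda$ gives $3/4\leqslant\delta|q(\lambda)|\leqslant4\delta M$, so $\delta M\geqslant3/16$. Evaluating it at $T$ gives $N((T-s)q(T))\leqslant17/16\leqslant6\delta M$. Hence, by Lemma~\ref{lem:N},
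\[
cM\leqslant N\big((T-\lambda)q(T)\big)\leqslant N\big((T-s)q(T)\big)+\delta M\leqslant7\delta M.
\]
Since $M>0$, we get $c\leqslant7\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
As $T$ is bounded below, the two lemmas show that $0$ is an interior point of $K$. Thus $\mu=\min K<0$ and $\lambda=\max K>0$. These two points of $K$ are not interior, so they are infinitely singular values by Lemma~\ref{lem:interior}.
\end{proof}

The last step is the observation of Gowers and Maurey recalled in the introduction; see also \cite[Lemma 3.1]{dR}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $T$ is an isomorphism of $X$ onto a proper subspace. Take $\mu<\lambda$ from Proposition~\ref{prop:two}, and let $\varepsilon=(\lambda-\mu)/3$. Lemma~\ref{lem:small} provides subspaces $Y$ and $Z$ with $\|(T-\lambda)_{\restriction Y}\|\leqslant\varepsilon$ and $\|(T-\mu)_{\restriction Z}\|\leqslant\varepsilon$. For $y\in Y$ and $z\in Z$, we have
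\[
3\varepsilon y=(T-\mu)(y+z)-(T-\lambda)y-(T-\mu)z.
\]
Taking norms and using $\|z\|\leqslant\|y\|+\|y+z\|$, we obtain
\[
\varepsilon\|y\|\leqslant\big(\|T-\mu\|+\varepsilon\big)\|y+z\|.
\]
So $Y$ and $Z$ form a topological direct sum, and $X$ is not HI.
\end{proof}

\section{A quantitative version}\label{sec:quant}

The proof of Theorem~\ref{thm:main} is now complete. We add that nothing is lost quantitatively: Proposition~\ref{prop:two} also gives \cite[Theorem 4.4]{dR}, which we state in contrapositive form. The computation is de Rancourt's, rearranged.

\begin{thm}[de Rancourt]
Let $C'>C\geqslant1$. Suppose that there is an isomorphism $T$ of $X$ onto a proper subspace with $\|T\|\cdot\|T^{-1}\|\leqslant C$. Then $X$ has subspaces $Y$ and $Z$ such that $\|y+z\|\leqslant C'\|y-z\|$ for all $y\in Y$ and $z\in Z$.
\end{thm}

\begin{proof}
Rescale $T$ so that $\|x\|\leqslant\|Tx\|\leqslant C\|x\|$ for all $x$, and take $\mu<0<\lambda$ from Proposition~\ref{prop:two}. Since $T-s$ is bounded below for $|s|<1$, we have $\mu\leqslant-1$ and $\lambda\geqslant1$, hence $|\lambda+\mu|\leqslant\lambda-\mu-2$. The operator $J=(2T-\lambda-\mu)/(\lambda-\mu)$ therefore satisfies
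\[
\|J\|\leqslant\frac{2C+(\lambda-\mu-2)}{\lambda-\mu}\leqslant C.
\]
The operators $J-1$ and $J+1$ are multiples of $T-\lambda$ and $T-\mu$. Given $\varepsilon\in(0,1)$, Lemma~\ref{lem:small} thus provides subspaces $Y$ and $Z$ with $\|(J-1)_{\restriction Y}\|\leqslant\varepsilon$ and $\|(J+1)_{\restriction Z}\|\leqslant\varepsilon$. For $y\in Y$ and $z\in Z$, the identity $y+z=J(y-z)-(J-1)y+(J+1)z$ gives
\[
\|y+z\|\leqslant C\|y-z\|+\varepsilon(\|y\|+\|z\|)\leqslant(C+\varepsilon)\|y-z\|+\varepsilon\|y+z\|.
\]
It remains to choose $\varepsilon$ such that $(C+\varepsilon)/(1-\varepsilon)\leqslant C'$.
\end{proof}

\end{document}
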